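\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The generalized Langevin equation with and without viscosity]{Stationary solutions of the generalized Langevin equation with and without viscosity}
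\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove uniqueness of the stationary solution of the nonlinear generalized Langevin equation without using a Markovian embedding, a decay rate for the memory kernel, or a viscous term. In the absence of viscosity, the kernel is assumed to have an integrable derivative and a spectral density that dominates a decreasing function obeying Szeg\H{o}'s condition. For monotone spectral densities, this condition is also necessary for all stationary solutions to be Gibbs. In the presence of viscosity, any spectral density is allowed. Uniqueness holds among solutions whose past exerts a force that fades in time-averaged mean square. A moment condition is added only if the viscosity vanishes and the Hessian of the potential is unbounded. The results extend a theorem of Herzog, Mattingly and Nguyen, which requires viscosity, decay faster than $t^{-1/2}$, and a growth bound on the solution.
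\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Consider a particle in $\R^d$ whose position and velocity $\xi=(x,v)$ obey the generalized Langevin equation (GLE)
\begin{equation}\label{eq:GLE}
\begin{aligned}
dx(t)&=v(t)\,dt,\\
dv(t)&=\Big(-\gamma v(t)-\nabla U(x(t))-\int_{-\infty}^tK(t-r)v(r)\,dr+F(t)\Big)dt+\sqrt{2\gamma}\,dW(t).
\end{aligned}
\end{equation}
Here $\gamma\ge0$ is the viscosity, $W$ is a two-sided standard Brownian motion, and $F$ is an independent centered Gaussian process with $\E[F(t)F(s)^\top]=K(t-s)I$. One expects the particle to settle into the Gibbs measure
\[
\pi(d\xi)\propto e^{-H(\xi)}\,d\xi,\qquad H(x,v)=\tfrac12|v|^2+U(x).
\]
We ask whether \eqref{eq:GLE} can sustain any other steady state.

For finite sums of exponentials $K$, the equation reduces to a finite-dimensional diffusion, whose ergodicity is established in \cite{OP}. Infinite sums with $K(t)\sim t^{-\alpha}$ were treated in \cite{GHMN}, where uniqueness was obtained for $\gamma>0$ and $\alpha>1$. Markovian lifts of Volterra equations with exponentially decaying kernels are studied in \cite{Ham}.

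The closest work is that of Herzog, Mattingly and Nguyen \cite{HMN}, who argue directly on path space. For $d=\gamma=1$ and $K(t)\le Ct^{-\alpha}$ with $\alpha>1/2$, they show that at most one stationary solution satisfies $|x(r)|=O(|r|^\varrho)$ as $r\to-\infty$, where $\varrho<\alpha-1/2$ \cite[Theorem 4.3]{HMN}. They construct such a solution for the infinite sums just mentioned. Their proof cancels the force exerted by the past with a Girsanov shift of $W$. It therefore needs $\gamma>0$, and it needs that force to be square integrable, which is the origin of the exponent $1/2$.

For $\gamma=0$, Jak\v{s}i\'c and Pillet \cite{JP} proved mixing of the equilibrium dynamics under conditions on the spectrum of the bath. Mixing controls states that are absolutely continuous with respect to equilibrium. It does not exclude singular stationary solutions.

Our main result, Theorem~\ref{thm:unique}, removes both the viscosity and the exponent. It holds in all dimensions and for all $U\in C^2$. Write $S$ for the spectral density of $K$.
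\begin{itemize}
\item If $\gamma=0$, the stationary solution is unique and Gibbs provided that $K'\in L^1$ and $S$ dominates a decreasing function $S_0$ satisfying Szeg\H{o}'s condition
\[
\int_0^\infty\frac{\log S_0(\omega)}{1+\omega^2}\,d\omega>-\infty .
\]
\item If $\gamma>0$, the same conclusion holds for every $S$.
\item If $\gamma=0$, $K'\in L^1$ and $S$ violates Szeg\H{o}'s condition, then some potential has a stationary solution that is not Gibbs (Theorem~\ref{thm:sharp}).
\end{itemize}
The growth bound of \cite{HMN} is replaced by a weaker fading condition on the force exerted by the past. For convex kernels, this condition follows from absolute convergence of the memory term, either as written or after integration by parts.

Two points remain open. When $\gamma=0$ and $\nabla^2U$ is unbounded, we need a moment condition on $x(0)$, and we do not know whether it can be dropped. Also, the potential in our counterexample to Szeg\H{o}'s condition is not confining. We have no confining example with $S$ strictly positive.

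The proof does not couple two stationary solutions. We shadow one stationary solution over a long time $T$ by a particle started with a fresh bath, at an entropy cost of at most $\eps T$. For that particle, the signal radiated into the bath is white and independent of the later state, and time averages that contradict this are exponentially unlikely. The stationary solution inherits this independence, which forces its velocity to be Maxwellian and its law to be Gibbs.

Several ingredients are borrowed. Steering by a Girsanov feedback is the method of \cite{EMS,BM,HMS}. Incoming and outgoing waves are central in \cite{JP}, and the work identity is of the type found in \cite{BK,Ja}. The passage from zero entropy production to Maxwellian velocities, and then to a Gibbs state, follows the strategy of \cite{FFL}. Unbounded Hessians are handled by a sigma--delta quantizer, in the spirit of control at a limited data rate \cite{NEMM}.

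\subsection{Physical motivation}
Eliminating a bath of harmonic oscillators with bounded memory kernel leads to \eqref{eq:GLE} with $\gamma=0$ \cite{Ku,Zw}. The inviscid equation is thus the basic model. Our results show that its steady states are governed by the high frequencies of the bath, and not by the length of its memory. Consider, for instance,
\[
K(t)=(1+|t|^\beta)^{-\alpha/\beta},\qquad \alpha>0,\quad 0<\beta\le2 .
\]
These kernels all decay like $t^{-\alpha}$. They are mixtures of the functions $e^{-u|t|^\beta}$, so $S$ is a mixture of symmetric stable densities and decreases in $|\omega|$. If $\beta<2$, then $S\ge c(1+|\omega|)^{-1-\beta}$, and Theorem~\ref{thm:unique} applies for every $\alpha$. If $\beta=2$, then $S$ decays exponentially, and Theorem~\ref{thm:sharp} applies for every $\alpha$.

\subsection{Paper overview}
Section~\ref{sec:assume} contains the assumptions and the notion of solution. Section~\ref{sec:path} introduces the state process, the work identity and a splitting of the noise. In Section~\ref{sec:main} we state the theorems and derive uniqueness from two propositions, which are proved in Section~\ref{sec:props}. Existence is proved in Section~\ref{sec:exist}, and the counterexamples are given in Section~\ref{sec:sharp}. The appendices prove the work identity and a lemma from Fourier analysis.

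\section{Assumptions and notion of solution}\label{sec:assume}

The first assumption is in force throughout.

\begin{assumption}\label{a:basic}
$U\in C^2(\R^d)$, the process $F$ has continuous paths, and
\[
K(t)=\frac1{2\pi}\int_\R e^{i\omega t}S(\omega)\,d\omega
\]
for an even function $0\le S\in L^1(\R)$.
\end{assumption}

A covariance has such a density if it lies in $L^2$, or if it tends to zero and has an integrable derivative. The paths of $F$ are continuous if $K$ is H\"older continuous. Assumption~\ref{a:basic} implies that $K(t)\to0$ and that $F$ is ergodic. The second assumption is used only when $\gamma=0$.

\begin{assumption}\label{a:szego}
$K$ is absolutely continuous with $K'\in L^1$. Moreover, $S(\omega)\ge S_0(|\omega|)$ for a positive nonincreasing function $S_0$ with $\int_0^\infty(1+\omega^2)^{-1}\log S_0(\omega)\,d\omega>-\infty$.
\end{assumption}

\begin{definition}\label{def:sol}
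A \emph{stationary solution} is a triple $(\xi,F,W)$ of continuous processes on $\R$, with $(F,W)$ distributed as above, such that the joint law of $\xi$, $F$ and the increments of $W$ is invariant under time shifts, and the following hold.
\begin{enumerate}
\item[(i)] There is a continuous process $M$ such that, for each $t$,
\[
\int_{-T}^tK(t-r)v(r)\,dr\to M(t)\quad\text{in probability as }T\to\infty,
\]
and \eqref{eq:GLE} holds in integrated form with memory term $M$.
\item[(ii)] The solution does not anticipate the noise. If $\gamma>0$, this means that the increments of $W$ after any time $t$ are independent of the collection formed by $\xi|_{(-\infty,t]}$, the earlier increments, and the whole of $F$. If $\gamma=0$, we discard $W$ and require $\xi|_{(-\infty,t]}$ to be conditionally independent of $F$ given $F|_{(-\infty,t]}$.
\end{enumerate}
\end{definition}

For $\gamma>0$, condition (ii) is the one built into the skew-flow of \cite{HMN}. For $\gamma=0$, it is the usual condition for colored noise \cite{Ha,HO}. Conditional convergence must be allowed in (i). Indeed, if $K$ is decreasing and not integrable, the ergodic theorem gives $\int_0^\infty K(s)|v(-s)|\,ds=\infty$ unless $v\equiv0$.

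The force exerted at time $t\ge0$ by the motion before time $0$ is $-h(t)$, where
\[
h(t)=M(t)-\int_0^tK(t-r)v(r)\,dr .
\]
By stationarity, $h(t)$ has the law of $M(0)-\int_{-t}^0K(-r)v(r)\,dr$. Hence $h(t)\to0$ in probability. We say that the solution has \emph{fading memory} if
\begin{equation}\label{eq:fade}
\frac1T\int_0^T|h(t)|^2\,dt\to0\quad\text{in probability as }T\to\infty .
\end{equation}

\begin{lemma}\label{lem:fade}
A stationary solution has fading memory in each of the following cases, where $k$ denotes a bounded nonincreasing function.
\begin{enumerate}
\item[(a)] The limit in Definition~\ref{def:sol}(i) exists in $L^2(\P)$. This is so if $K'\in L^1$ and $\E|x(0)|^2<\infty$.
\item[(b)] $|K|\le k$, and $\int_0^\infty k(s)|v(-s)|\,ds<\infty$ a.s.
\item[(c)] $|K'(s)|\le k(s)$ for large $s$, and $\int_0^\infty k(s)(1+|x(-s)|)\,ds<\infty$ a.s.
\end{enumerate}
\end{lemma}

\begin{proof}
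In case (a), $\E|h(t)|^2\to0$. The second sentence of (a) follows from
\begin{equation}\label{eq:ibp}
\int_{-T}^tK(t-r)v(r)\,dr=K(0)x(t)-K(t+T)x(-T)+\int_0^{t+T}K'(s)x(t-s)\,ds .
\end{equation}
In case (b), $h(t)=\int_0^\infty K(t+s)v(-s)\,ds$. In case (c), we integrate by parts and note that $K(t+T)x(-T)\to0$ in probability. This gives $h(t)=K(t)x(0)+\int_0^\infty K'(t+s)x(-s)\,ds$ for large $t$. In both cases $h(t)\to0$ a.s., by dominated convergence.
\end{proof}

\begin{remark}\label{rem:HMN}
The proof in \cite{HMN} uses the bounds $|K'(t)|\le C_\eps t^{-1-\alpha+\eps}$ for large $t$. They do not follow from a bound on $K$ alone, and we count them among the hypotheses made there. Under these bounds, (c) covers all solutions with $|x(r)|=O(|r|^\varrho)$ and $\varrho<\alpha$. If $K$ is nonincreasing, then (b) with $k=K$ is just membership of the phase space of \cite{HMN}. If $K$ is eventually convex, then (c) asks only that the last integral in \eqref{eq:ibp} converge absolutely.
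\end{remark}

\section{Structures on path space}\label{sec:path}

\subsection{The state process}
For a stationary solution and $s\ge0$, put
\[
G_t(s)=F(t+s)-M(t+s)+\int_t^{t+s}K(t+s-r)v(r)\,dr .
\]
This is the force that the bath would exert at time $t+s$ if the particle were held fixed from time $t$ on. The \emph{state} $X_t=(\xi(t),G_t)$ is a continuous stationary process in $\R^{2d}\times C([0,\infty);\R^d)$, and $G_0=F-h$. For $t\ge0$ it solves the case $a=0$ of
\begin{equation}\label{eq:state}
\begin{aligned}
d\tilde x&=\tilde v\,dt,\qquad d\tilde v=\big(-\gamma\tilde v-\nabla U(\tilde x)+\tilde G_t(0)+a(t)\big)dt+\sqrt{2\gamma}\,dW,\\
\tilde G_t(s)&=\tilde G_0(t+s)-\int_0^tK(t+s-r)\tilde v(r)\,dr .
\end{aligned}
\end{equation}
Here $a$ is a deterministic bounded measurable force. Equation \eqref{eq:state} is a Volterra equation with locally Lipschitz drift and additive noise. For each initial state $\tilde X_0=(\tilde\xi(0),\tilde G_0)$ it has a unique maximal pathwise solution. After time $t$, this solution is determined by $\tilde X_t$ and the later increments of $W$. We denote the work done by $a$ by
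\[
\W_t=\int_0^ta(r)\cdot\tilde v(r)\,dr .
\]

\subsection{The work identity}
Write $N=F+\sqrt{2\gamma}\,\dot W$ for the total noise. Let $(\Gamma_j)$ be a family of real random variables such that $(F,W,(\Gamma_j))$ is centered Gaussian. Define $c_j\in L^2_{\rm loc}([0,\infty);\R^d)$ by $\int_0^tc_j=\E[\Gamma_j\int_0^tN]$. Start \eqref{eq:state} from $(\xi_0,F)$, and let $\xi_0$ and the noise be governed by the measure $\m=e^{-H(\xi_0)}d\xi_0\otimes\P$.

\begin{proposition}\label{prop:work}
Suppose that $U(x)=|x|^2/2$ outside a compact set, or that $e^{-U}\in L^1$ and $a=0$. Then the solution is global $\m$-a.e. For each $t$, the image of $e^{-\W_t}\m$ under
\[
\Big(\tilde\xi(t),\ \Big(\Gamma_j-\int_0^tc_j\cdot\tilde v\,dr\Big)_j\Big)
\]
is $e^{-H(\xi)}d\xi\otimes\Law((\Gamma_j)_j)$.
\end{proposition}

The proof is in Appendix~\ref{app:work}. Note that the map in the proposition turns $F(t+s)$ into $\tilde G_t(s)$ and leaves the increments of $W$ after $t$ unchanged.

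\subsection{Splitting the noise}\label{sec:split}
If $\gamma=0$, a \emph{pulse} is a nonzero function $0\le p\in C_c^\infty((0,\infty))$ whose Fourier transform satisfies $|\hat p|^2\le S/2$. If $\gamma>0$, the only pulse is the measure $\sqrt\gamma\,\delta_0$. The following fact goes back to Ingham \cite{In}. We recall its proof in Appendix~\ref{app:pulse}.

\begin{lemma}\label{lem:pulse}
Let $\gamma=0$. Under Assumption~\ref{a:szego}, for every $\tau>0$ there is a pulse supported in $[0,\tau]$.
\end{lemma}

\begin{lemma}\label{lem:split}
Let $p,q$ be pulses. On an extension of the probability space of a stationary solution,
\[
N=F^\circ+p*\dot B+q*\dot B',
\]
where $F^\circ$ is a continuous Gaussian process and $B,B'$ are standard Brownian motions. The three are independent, and $F^\circ,\dot B,\dot B'$ are jointly stationary with the solution. The increments of $(B,B')$ after time $t$ are independent of the $\sigma$-field $\G_t$ generated by $F^\circ$, $\xi|_{(-\infty,t]}$ and the earlier increments. The law of $(\xi,F,B)$ does not depend on $q$.
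\end{lemma}

\begin{proof}
If $\gamma>0$, take $F^\circ=F$ and $B,B'=(W\pm W')/\sqrt2$, with $W'$ an independent Brownian motion.

If $\gamma=0$, take independent $F^\circ,B,B'$, where $F^\circ$ has spectral density $S-|\hat p|^2-|\hat q|^2$. Then $F^\circ+p*\dot B+q*\dot B'$ has the law of $F$. Identify it with $F$, and make $(F^\circ,B,B')$ conditionally independent of $\xi$ given $F$. This preserves stationarity, and the law of $(\xi,F,B)$ does not involve $q$. By Definition~\ref{def:sol}(ii), the conditional law of $\xi|_{(-\infty,t]}$ given $(F^\circ,B,B')$ depends only on $F|_{(-\infty,t]}$. The latter is a function of $F^\circ$ and the increments up to time $t$. The asserted independence follows.
\end{proof}

The process $B'$ will be used for control and $B$ for observation. Fix $\ell$ with $1/\ell\in\mathbb N$, a pulse $p$ supported in $[0,\ell/2]$, and a unit vector $\mathbf n$. Put
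\[
\beta_k=\sqrt{2/\ell}\;\mathbf n\cdot\big(B(k\ell+\ell/2)-B(k\ell)\big),\qquad f=\sqrt{2/\ell}\,\big(p*1_{[0,\ell/2]}\big)\,\mathbf n .
\]
The $\beta_k$ are independent standard Gaussians. The covariance of $\beta_k$ with $N(r)$ is $f(r-k\ell)$, and $f$ is supported in $[0,\ell]$. We regard $\beta_k$ as an incoming signal, and define the outgoing signal
\begin{equation}\label{eq:Z}
Z_k=\beta_k-\int f(r-k\ell)\cdot v(r)\,dr .
\end{equation}

\section{Stationary solutions and the Gibbs measure}\label{sec:main}

\subsection{Existence and uniqueness}

\begin{theorem}\label{thm:exist}
Suppose that $e^{-U}\in L^1$ and
\begin{equation}\label{eq:szego}
\int_\R\frac{\log(2\gamma+S(\omega))}{1+\omega^2}\,d\omega>-\infty .
\end{equation}
Then there is a stationary solution for which $X_0$ has law $\pi\otimes\Law(F|_{[0,\infty)})$. Its memory integral converges in $L^2(\P)$, so it has fading memory.
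\end{theorem}

We call it the \emph{Gibbs solution}. Condition \eqref{eq:szego} holds if $\gamma>0$, and also under Assumption~\ref{a:szego}. To state the main result, set
\[
\Lambda(x)=1+|x|+|\nabla U(x)|+\sup_{|y|\le1}\|\nabla^2U(x+y)\| .
\]

\begin{theorem}\label{thm:unique}
Let $(\xi,F,W)$ be a stationary solution. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $\gamma>0$, and the solution has fading memory;
\item[(b)] $\gamma=0$, Assumption~\ref{a:szego} holds, $\nabla^2U$ is bounded, and the solution has fading memory;
\item[(c)] $\gamma=0$, Assumption~\ref{a:szego} holds, and $\E\Lambda(x(0))^2<\infty$.
\end{enumerate}
Then $e^{-U}\in L^1$, and $(\xi,F,W)$ has the law of the Gibbs solution.
\end{theorem}

In case (c), fading memory is automatic by Lemma~\ref{lem:fade}(a). The Gibbs solution satisfies the moment condition in (c) exactly when $\int\Lambda^2e^{-U}dx<\infty$. This is true, for example, for polynomials $U$ that grow at least like a positive power of $|x|$.

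By Remark~\ref{rem:HMN}, case (a) contains \cite[Theorem 4.3]{HMN}. It also answers the question in \cite[Remark 4.2]{HMN}, namely whether all steady states grow more slowly than every power. For the kernels and potentials considered there, any stationary solution whose memory term converges absolutely, before or after integration by parts, is the Gibbs one. Then $\sup_{[0,1]}|x|\le|x(0)|+\int_0^1|v|$ has all moments, and the Borel--Cantelli lemma applies.

\begin{theorem}\label{thm:sharp}
Let $\gamma=0$.
\begin{enumerate}
\item[(i)] Suppose that $K$ is absolutely continuous, $K'\in L^1$, and \eqref{eq:szego} fails. If $\lambda$ is large, then $U(x)=-\lambda|x|^2/2$ admits a stationary Gaussian solution with fading memory, although $e^{-U}\notin L^1$.
\item[(ii)] For $K(t)=(1-|t|)_+$, which satisfies \eqref{eq:szego}, and $U(x)=(4\pi^2-1)|x|^2/2$, there are infinitely many stationary solutions with finite moments of all orders.
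\end{enumerate}
\end{theorem}

Part (ii) shows that the minorant in Assumption~\ref{a:szego} cannot simply be replaced by \eqref{eq:szego}. Part (i) and Theorem~\ref{thm:unique}(b) give a dichotomy.

\begin{corollary}
Let $\gamma=0$, let $K$ be absolutely continuous with $K'\in L^1$, and let $S$ be nonincreasing in $|\omega|$. Then \eqref{eq:szego} holds if and only if, for every $U$ with bounded Hessian, every stationary solution with fading memory has marginal density proportional to $e^{-H}$.
\end{corollary}

\subsection{Proof of uniqueness}
Fix $\ell,p,\mathbf n$ as in Section~\ref{sec:split}. Let $\psi:\R\to[-1,1]$ be Lipschitz, with mean zero under the standard Gaussian law. Let $\Phi$ be a function of the state with $|\Phi|\le1$ that is Lipschitz for the seminorm $|\xi|+\int_0^L|G(s)|\,ds$, for some $L$. Put
\[
Y_k=\psi(Z_k)\,\Phi(X_{(k+1)\ell}).
\]
For a solution of \eqref{eq:state}, define $\tilde Z_k$ and $\tilde Y_k$ by the same formulas, with the same $\beta_k$. Below, $T$ is a positive integer and $n=T/\ell\ge T$.

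The first ingredient is an exponential bound for a particle with a fresh bath.

\begin{proposition}\label{prop:conc}
Let $R,\eps,\lambda>0$. Let $\mathcal E$ be the event that the solution of \eqref{eq:state} started from $(\xi_0,F)$ exists on $[0,T]$ and satisfies
\begin{equation}\label{eq:bad}
|\tilde\xi(T)|\le R,\qquad \W_T\le\eps T,\qquad \sum_{k=0}^{n-1}\tilde Y_k\ge\lambda n .
\end{equation}
Then $\int_{|\xi_0|\le R}\P(\mathcal E)\,d\xi_0\le C_R\exp(\eps T-\lambda^2n/2)$, where $C_R$ depends only on $R$ and $U$.
\end{proposition}

The second ingredient says that such a particle can follow a stationary solution cheaply. Let $\zeta$ be uniform on the ball of radius $\rho$ in $\R^{2d}$ and independent of everything else, and adjoin it to the $\sigma$-fields $\G_t$. A \emph{control} is a $(\G_t)$-progressive $\R^d$-valued process $g$ that vanishes outside $[0,T]$. The \emph{controlled solution} for $(a,g)$ is the solution of \eqref{eq:state} started from $(\xi(0)+\zeta,F)$, with $B'$ replaced by $B'+\int_0^\cdot g$ in the noise. This replacement shifts $W$ if $\gamma>0$, and it shifts $F$ if $\gamma=0$.

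\begin{proposition}\label{prop:shadow}
Assume the hypotheses of Theorem~\ref{thm:unique}, and let $\eps\in(0,1)$. There are a pulse $q$, a radius $\rho\le1$ and arbitrarily large $T$ with the following property. There is a set $\A$ of at most $e^{\eps T}$ deterministic forces, and for each $a\in\A$ a control $g_a$ with $\int|g_a|^2\le\eps T$. With probability at least $1-\eps$, for some $a\in\A$ the controlled solution for $(a,g_a)$ exists on $[0,T]$ and satisfies
\begin{equation}\label{eq:good}
|\tilde\xi(T)-\xi(T)|\le1,\qquad\W_T\le\eps T,\qquad\sum_{k=0}^{n-1}|\tilde Y_k-Y_k|\le\eps T .
\end{equation}
\end{proposition}

Thus the controls must be adapted, whereas the force may be chosen with hindsight from a short list.

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
\emph{Step 1: $Z_0$ is standard Gaussian and independent of $X_\ell$.}
The admissible functions $\Phi$ determine laws on the state space. It is therefore enough to show that $m=\E Y_0$ vanishes for all $\psi$ and $\Phi$. Note that $m$ does not depend on $q$. Suppose that $m\neq0$. Changing the sign of $\psi$, we may take $m>0$. Since $(Y_k)$ is stationary and $|Y_k|\le1$,
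\[
\P\Big(\sum_{k<n}Y_k\ge mn/2\Big)\ge m/2 .
\]
Choose $R$ with $\P(|\xi(0)|>R-1)\le m/16$, and apply Proposition~\ref{prop:shadow} with $\eps=m^2/256$. Let $E_a$ be the event that the controlled solution for $(a,g_a)$ exists on $[0,T]$, has $|\tilde\xi(0)|\le R$, and satisfies \eqref{eq:bad} with $\lambda=m/4$. By \eqref{eq:good},
\begin{equation}\label{eq:lower}
\sum_{a\in\A}\P(E_a)\ge m/2-\eps-m/8\ge m/4 .
\end{equation}

Fix $a$, and define $d\Q/d\P=\exp(-\int g_a\cdot dB'-\frac12\int|g_a|^2)$. By Girsanov's theorem, the law of $(\xi(0),\zeta,F^\circ,B,B'+\int_0^\cdot g_a)$ under $\Q$ is that of $(\xi(0),\zeta,F^\circ,B,B')$ under $\P$. Given $\xi(0)$ and the shifted noise, $\tilde\xi(0)$ has a density bounded by $C\rho^{-2d}$. Proposition~\ref{prop:conc} thus yields
\[
\Q(E_a)\le C_{R,\rho}\exp(\eps T-m^2n/32).
\]
Moreover, $\E_\P[d\P/d\Q]\le e^{\eps T}$, so the Cauchy--Schwarz inequality gives $\P(E_a)\le e^{\eps T/2}\Q(E_a)^{1/2}$. Summing over $a$,
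\[
\sum_{a\in\A}\P(E_a)\le C_{R,\rho}^{1/2}\exp(2\eps T-m^2T/64)=C_{R,\rho}^{1/2}\,e^{-m^2T/128}.
\]
For large $T$ this contradicts \eqref{eq:lower}.

\emph{Step 2: $v(0)$ is standard Gaussian and independent of $(x(0),G_0)$.}
Let $w\in\R^d\setminus\{0\}$. Take $\mathbf n=w/|w|$, and choose $\lambda$ so that $a=\lambda f$ has integral $w$. Then $a=w\phi_\ell$, where $\phi_\ell$ is a probability density on $[0,\ell]$. Now let $\Phi\ge0$ be any bounded continuous function of the state. By Step~1 and stationarity,
\[
\E\Phi(X_0)=\E\big[e^{\lambda Z_0-\lambda^2/2}\Phi(X_\ell)\big]
=\E\Big[e^{\lambda\beta_0-\lambda^2/2}\,e^{-\int_0^\ell a\cdot v}\,\Phi(X_\ell)\Big].
\]
The density $e^{\lambda\beta_0-\lambda^2/2}$ gives $B$ a drift on $[0,\ell/2]$, which adds $a$ to the noise. It does not affect $\G_0$, which determines $\xi(0)$ and $h$. Also, $a$ vanishes after time $\ell$. By the Cameron--Martin theorem and pathwise uniqueness,
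\[
\E\Phi(X_0)=\E\big[e^{-\W_\ell}\,\Phi(\tilde X_\ell)\big],
\]
where $\tilde X$ solves \eqref{eq:state} with force $a$ and initial state $X_0$.

The last identity no longer involves $B$, and by Lemma~\ref{lem:pulse} it is available for arbitrarily small $\ell$. As $\ell\to0$, the equation gives $\tilde v(t)=v(0)+w\int_0^t\phi_\ell+o(1)$ uniformly on $[0,\ell]$, a.s. Hence $\W_\ell\to w\cdot v(0)+|w|^2/2$ and $\tilde X_\ell\to(x(0),v(0)+w,G_0)$. Writing $\mu=\Law(X_0)$, we obtain from Fatou's lemma
\[
\int e^{-w\cdot v-|w|^2/2}\,\Phi(x,v+w,G)\,d\mu\le\int\Phi\,d\mu .
\]
This says that the translate of $\mu'=e^{|v|^2/2}\mu$ by $w$ in the variable $v$ is at most $\mu'$. Using $-w$ as well, we see that $\mu'$ is translation invariant in $v$. It is therefore the product of Lebesgue measure in $v$ and a measure in $(x,G)$, as claimed.

\emph{Step 3: $G_0$ has the law of $F|_{[0,\infty)}$ and is independent of $x(0)$.}
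Let $\eta\in\R^d$ and $\varphi\in C_c^\infty((0,\infty);\R^d)$. For $u\ge0$, set
\[
A_t(u)=\eta\cdot x(t)+\int\varphi(s)\cdot G_t(u+s)\,ds,\qquad \Xi(u)=\E e^{iA_0(u)} .
\]
With $k(u)=\int K(u+s)\varphi(s)\,ds$, equation \eqref{eq:state} gives
\[
A_t(u)=A_0(u+t)+\int_0^t\big(\eta-k(u+t-r)\big)\cdot v(r)\,dr .
\]
By stationarity, $\E e^{iA_t(u)}=\Xi(u)$. Since $v$ is continuous and has Gaussian marginals, dominated convergence and Step~2 give
\[
\lim_{t\downarrow0}\frac{\Xi(u)-\Xi(u+t)}t=i\,\E\big[e^{iA_0(u)}(\eta-k(u))\cdot v(0)\big]=0 .
\]
So the continuous function $\Xi$ is constant. Average it over $u\in[0,T]$, recall that $G_0=F-h$, and let $T\to\infty$. By \eqref{eq:fade} and the ergodicity of $F$, we get $\Xi(0)=\E e^{i\eta\cdot x(0)}\,\E e^{i\int\varphi\cdot F}$. This proves the claim.

\emph{Step 4: conclusion.}
For $\phi\in C_c^1(\R^d)$,
\[
d\big(\phi(x)v\big)=(v\cdot\nabla\phi(x))\,v\,dt+\phi(x)\big(-\gamma v-\nabla U(x)+G_t(0)\big)dt+\sqrt{2\gamma}\,\phi(x)\,dW .
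\]
Taking expectations and using Steps 2 and 3 gives $\E[(\nabla\phi-\phi\nabla U)(x(0))]=0$. Replacing $\phi$ by $e^U\phi$, we see that $e^U\Law(x(0))$ has zero distributional gradient. Thus $e^{-U}\in L^1$ and $\mu=\pi\otimes\Law(F|_{[0,\infty)})$.

When $\gamma>0$, the increments of $W$ after time $0$ are independent of $X_0$. By pathwise uniqueness for \eqref{eq:state}, the law of $(\xi,G_0,W)$ on $[0,\infty)$ is the same as for the Gibbs solution. For both solutions, $F(t)-G_0(t)=h(t)\to0$ in probability. Shifting any finite set of times to $+\infty$ shows that the finite-dimensional distributions of $\xi$, $F$ and the increments of $W$ agree.
\end{proof}

\section{Proofs of Propositions~\ref{prop:conc} and \ref{prop:shadow}}\label{sec:props}

\subsection{The exponential bound}

\begin{proof}[Proof of Proposition~\ref{prop:conc}]
Let $\chi_j:\R^d\to[0,1]$ be a smooth compactly supported function equal to $1$ on $\{|x|\le j\}$, and put
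\begin{equation}\label{eq:Uj}
U_j=\chi_jU+(1-\chi_j)|x|^2/2 .
\end{equation}
On $\mathcal E$, the solutions for $U$ and $U_j$ agree on $[0,T]$ once $j$ is large. By Fatou's lemma we may replace $U$ by $U_j$ with $j>R$, provided that the constant involves only the values of $U$ on $\{|x|\le R\}$.

By Proposition~\ref{prop:work}, the measure $\m'=1_{\{|\tilde\xi(T)|\le R\}}e^{-\W_T}\m$ has mass $\int_{|\xi|\le R}e^{-H}d\xi$. Fix $k<n$ and put $t=(k+1)\ell$. Let $\mathcal R_k$ be generated by $\tilde X_t$, the increments of $W$ after $t$, and $(\beta_j)_{j>k}$. Apply Proposition~\ref{prop:work} at time $t$ to the family consisting of $(\beta_j)_{j\ge k}$, $F|_{[t,\infty)}$ and the increments of $W$ after $t$. In this family, $\beta_k$ is independent of the rest, because $f(\cdot-k\ell)$ vanishes after $t$. The proposition turns $\beta_k$ into $\tilde Z_k$ and leaves $\beta_j$ unchanged for $j>k$. Hence, under $e^{-\W_t}\m$, the variable $\tilde Z_k$ is standard Gaussian and independent of $\mathcal R_k$.

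The path after time $t$ is $\mathcal R_k$-measurable. So are the remaining factor $1_{\{|\tilde\xi(T)|\le R\}}e^{\W_t-\W_T}$ in the density of $\m'$, and all $\tilde Y_j$ with $j>k$. Consequently, under $\m'$, the conditional mean of $\tilde Y_k$ given $(\tilde Y_j)_{k<j<n}$ is zero. Azuma's inequality, applied in reverse order of $k$, gives
\[
\m'\Big(\sum_{k<n}\tilde Y_k\ge\lambda n\Big)\le e^{-\lambda^2n/2}\int_{|\xi|\le R}e^{-H}d\xi .
\]
On $\mathcal E\cap\{|\xi_0|\le R\}$, the density of $\m'$ with respect to $d\xi_0\otimes\P$ is at least $\exp(-\eps T-\max_{|\xi|\le R}H)$. The result follows.
\end{proof}

\subsection{Shadowing}
We turn to Proposition~\ref{prop:shadow}. Put $y=\tilde x-x$ and $u=q*g$. Then $(y,\dot y)(0)=\zeta$, and
\begin{gather}
\ddot y=-\gamma\dot y-b+u+a,\label{eq:y}\\
b(t)=\nabla U(x(t)+y(t))-\nabla U(x(t))+\int_0^tK(t-r)\dot y(r)\,dr-h(t).\notag
\end{gather}
Furthermore,
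\begin{equation}\label{eq:dG}
\tilde G_t(s)-G_t(s)=h(t+s)+1_{\{\gamma=0\}}u(t+s)-\int_0^tK(t+s-r)\dot y(r)\,dr .
\end{equation}
The sum $\Sigma_T=\sum_{k<n}|\tilde Y_k-Y_k|$ obeys
\begin{equation}\label{eq:Sigma}
\Sigma_T\le C\int_0^T|\dot y|+C\sum_{k=1}^n\Big(|y(k\ell)|+|\dot y(k\ell)|+\int_0^L|\tilde G_{k\ell}-G_{k\ell}|\,ds\Big).
\end{equation}
Constants $C$ do not depend on $T$ or on the parameters $\kappa,\theta$ introduced below, and $o(T)$ is meant in probability. Each control is switched off at time $T$, at explosion, or when $\int|g|^2$ reaches $\eps T$, whichever comes first. On the events we construct, the last two do not occur before $T$.

\begin{proof}[Proof of Proposition~\ref{prop:shadow} in case (a)]
Take $\rho=1$ and $\A=\{0\}$. On $[0,1]$, let $y$ be the cubic polynomial with $(y,\dot y)(0)=\zeta$ and $(y,\dot y)(1)=0$. Let $y=0$ afterwards. This path is produced by the adapted control $g=\gamma^{-1/2}(\ddot y+\gamma\dot y+b)$. For $t>1$,
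\[
\sqrt\gamma\,|g(t)|\le|h(t)|+C\sup_{r\ge t-1}|K(r)| .
\]
By \eqref{eq:fade}, \eqref{eq:dG} and \eqref{eq:Sigma}, both $\int_0^T|g|^2$ and $\Sigma_T$ are $o(T)$. Finally, $\tilde\xi(T)=\xi(T)$ and $\W_T=0$.
\end{proof}

For the rest of the section, $\gamma=0$. The noise can no longer cancel $b$ exactly, and we use it as a feedback instead. Given $\kappa\ge1$, choose a pulse $q$ supported in $[0,1/(16\kappa)]$, and set
\begin{equation}\label{eq:feedback}
g=-\|q\|_1^{-1}\big(\kappa^2y+2\kappa\dot y\big),\qquad D=\kappa|y|+|\dot y| .
\end{equation}
Integration by parts gives, for $s\ge0$,
\begin{equation}\label{eq:mem}
\Big|\int_0^tK(t+s-r)\dot y(r)\,dr\Big|\le K(0)|y(t)|+|K(t+s)|\,|y(0)|+\int_0^t|K'(t+s-r)|\,|y(r)|\,dr .
\end{equation}
Since $\int|u|\le2\kappa\int_0^TD$ and $|y(0)|\le1$, it follows from \eqref{eq:dG} and \eqref{eq:Sigma} that
\begin{equation}\label{eq:Sigma2}
\Sigma_T\le C\kappa\int_0^TD+C\sum_{k=1}^nD(k\ell)+C\int_0^{T+L}\big(|h|+|K|\big).
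\end{equation}

\begin{lemma}\label{lem:feedback}
Suppose that $\ddot y=q*g+\dot J+w$ on $[0,t]$, where $J(0)=0$ and $g$ is given by \eqref{eq:feedback} for nonnegative times and vanishes for negative times. Then, in the norm of either $L^2(0,t)$ or $L^\infty(0,t)$,
\[
\|D\|\le4D(0)+8\|J\|+4\kappa^{-1}\|w\| .
\]
\end{lemma}

\begin{proof}
Replacing $y$ by $\kappa y(\cdot/\kappa)$ reduces the claim to $\kappa=1$. Let $V=(y+2\dot y)1_{[0,\infty)}$ and $\bar q=q/\|q\|_1$. Then $\ddot y+2\dot y+y=\dot J_1+w$, where
\[
J_1(s)=J(s)+\int\bar q(r)\int_{s-r}^sV\,dr,\qquad\|J_1\|\le\|J\|+\tfrac1{16}\|V\|\le\|J\|+\tfrac18\|D\| .
\]
With $k(s)=se^{-s}$ and $y_0$ the homogeneous solution having the same initial data,
\[
y=y_0+k'*J_1+k*w,\qquad\dot y=\dot y_0+J_1+k''*J_1+k'*w .
\]
We have $|y_0(s)|+|\dot y_0(s)|\le(1+2s)e^{-s}D(0)$, as well as $\|k\|_1=1$, $\|k'\|_1<1$ and $\|k''\|_1<2$. Hence $\|D\|\le2D(0)+4\|J_1\|+2\|w\|$. Inserting the bound on $J_1$ completes the proof.
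\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shadow} in case (b)]
Take $\rho=1$ and $\A=\{0\}$, and first run the feedback \eqref{eq:feedback} for all positive times. By \eqref{eq:mem}, in the norm of $L^2(0,T)$,
\[
\|b\|\le C\kappa^{-1}\|D\|+\|h\|+\|K\| .
\]
Fix $\kappa$ with $4C\kappa^{-2}\le1/2$. Lemma~\ref{lem:feedback} with $J=0$ and $w=-b$, together with \eqref{eq:fade}, gives $\|D\|^2=o(T)$. Then $\|g\|^2$, $\|b\|^2$ and $\|\ddot y\|^2$ are $o(T)$ too. The Sobolev inequality on intervals of length $\ell$ yields $\sum_{k\le n}D(k\ell)^2=o(T)$. Hence $\Sigma_T=o(T)$ by \eqref{eq:Sigma2}.

The same bound shows that the proportion of integers $j\le T$ with $D(j)>1$ tends to zero in probability. Thus $\P(D(T)>1)\to0$ along a sequence of integers $T$, and \eqref{eq:good} follows along that sequence.
\end{proof}

If the Hessian is unbounded, no fixed gain $\kappa$ controls $b$. We cancel $b$ instead by a quantized force $a$. The feedback keeps $y$ so small that $a$ is zero most of the time, and this keeps the list $\A$ short.

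\begin{proof}[Proof of Proposition~\ref{prop:shadow} in case (c)]
By \eqref{eq:ibp}, $M(0)\in L^2(\P)$ and $\E|h(t)|^2\to0$. Hence $\dot v=-\nabla U(x)-M+F$ is square integrable. So is
\[
v_j^*:=\sup_{[j,j+1]}|v|\le|x(j+1)-x(j)|+\int_j^{j+1}|\dot v| .
\]
We shall choose $\delta\in(0,1)$, then $\kappa$, then $\theta$, and finally $T$. Put $C_1=4+24\sqrt d$, assume that $2C_1\theta\le1$, and take $\rho=\theta/(2\kappa)$. Then $D(0)\le\theta$.

\emph{The list of forces.}
Choose integers $\nu_0,\dots,\nu_{T-1}\ge1$ with $\sum_j(\nu_j-1)\le\delta T$, and divide $[j,j+1)$ into $\nu_j$ equal cells. To each cell and each coordinate assign a letter in $\{-1,0,1\}$, with at most $d\delta T$ nonzero letters in all. On a cell in $[j,j+1)$, let each coordinate of $a$ equal $\theta\nu_j$ times its letter. Let $\A$ be the set of forces obtained in this way. There are at most $2T$ cells, so
\[
|\A|\le\binom{T+\lfloor\delta T\rfloor}{T}\sum_{i\le d\delta T}\binom{2dT}{i}2^i .
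\]
Fix $\delta$ so small that this is at most $e^{\eps T}$ for large $T$. For $a\in\A$, let $g_a$ be the feedback \eqref{eq:feedback} along the solution with force $a$. It is adapted because $a$ is deterministic.

\emph{The choice of gain.}
As long as $D\le2C_1\theta$, we have $|y|\le2C_1\theta/\kappa\le1$. Then \eqref{eq:mem} gives
\[
|b(t)|\le\bar b(t):=C_2\theta\kappa^{-1}\Lambda(x(t))+|h(t)| ,
\]
where $C_2$ depends only on $d$ and $K$. Put $I_j=\theta^{-2}\int_j^{j+1}\bar b^2$. For every $\theta$,
\[
\limsup_{T\to\infty}\frac1T\,\E\sum_{j<T}I_j\le2C_2^2\kappa^{-2}\,\E\Lambda(x(0))^2 .
\]
We can therefore fix $\kappa$, independently of $\theta$, and a constant $C_3$, such that for large $T$ the event
\begin{equation}\label{eq:event}
\sum_{j<T}I_j\le\delta^2T,\qquad\sum_{j<T}(v_j^*+1)^2\le C_3^2T
\end{equation}
has probability at least $1-\eps/2$. This also fixes $q$.

\emph{The choice of force.}
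Fix an outcome in \eqref{eq:event}, and take $\nu_j=1+\lfloor I_j\rfloor$. Then $\sum_j(\nu_j-1)\le\delta T$, and the Cauchy--Schwarz inequality shows that $\int\bar b\le\theta$ over each cell. Put $J(t)=\int_0^t(a-b)$, and select the letters cell by cell. If $|J_i|\ge\theta$ at the left endpoint of the cell, the $i$th letter is $-\operatorname{sign}J_i$. Otherwise it is $0$.

Consider the solution up to the first time at which $D=2C_1\theta$. Over a completed cell, $|J_i|$ increases by at most
\begin{equation}\label{eq:cell}
\int_{\rm cell}\bar b\;-\;\theta\,1_{\{\text{the $i$th letter is nonzero}\}} .
\end{equation}
By induction, $|J_i|\le2\theta$ at the endpoints of cells, and $|J_i|\le3\theta$ throughout. Since $\ddot y=u+\dot J$, Lemma~\ref{lem:feedback} gives $D\le4\theta+24\sqrt d\,\theta=C_1\theta$. The level $2C_1\theta$ is therefore never reached, and
\begin{equation}\label{eq:Dsmall}
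D\le C_1\theta\quad\text{on }[0,T].
\end{equation}
Summing \eqref{eq:cell} over all cells shows that each coordinate has at most $\theta^{-1}\int_0^T\bar b\le\delta T$ nonzero letters. Hence $a\in\A$.

\emph{The costs.}
Summing \eqref{eq:cell} over the cells of $[j,j+1)$ gives $\int_j^{j+1}|a|\le d\theta(2+I_j^{1/2})$. By \eqref{eq:event} and \eqref{eq:Dsmall},
\[
\W_T\le d\theta\sum_{j<T}\big(2+I_j^{1/2}\big)(v_j^*+1)\le3dC_3\theta T .
\]
Moreover, \eqref{eq:feedback}, \eqref{eq:Sigma2} and \eqref{eq:Dsmall} give
\[
\int_0^T|g_a|^2\le\big(2\kappa C_1\theta/\|q\|_1\big)^2T,\qquad\Sigma_T\le C\kappa\theta T+o(T),\qquad|\tilde\xi(T)-\xi(T)|\le1 .
\]
The term $o(T)$ does not depend on $a$. Taking $\theta$ small and then $T$ large finishes the proof.
\end{proof}

\section{Existence of a stationary solution}\label{sec:exist}

We use the Szeg\H{o}--Krein alternative \cite[Chapter 4]{DM}. Consider a centered stationary Gaussian process with spectral density $S_1$, and the closed linear spans of its values before time $t$. If $\int(1+\omega^2)^{-1}\log S_1\,d\omega>-\infty$, these spans have trivial intersection. Otherwise each of them contains the whole process.

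\begin{proof}[Proof of Theorem~\ref{thm:exist}]
The process $\int_{-\infty}^te^{r-t}N(r)\,dr$ has spectral density $(2\gamma+S)/(1+\omega^2)$ and the same past spans as $N$. Let $\eta(t)$ be the $L^2(\P)$ norm of the projection of $F(t)$ onto the span of $N|_{(-\infty,0]}$. By \eqref{eq:szego} and the alternative, $\eta(t)\to0$ as $t\to\infty$.

Solve \eqref{eq:state} with $a=0$ from an initial state of law $\pi\otimes\Law(F|_{[0,\infty)})$, independent of $W$. By Proposition~\ref{prop:work}, the state at any time $t$ has the same law, and is independent of the later increments of $W$. The state and the increments of $W$ are thus jointly stationary. Extend them to a stationary process $(X,W)$ on $\R$, with $X_t=(\xi(t),G_t)$.

It remains to recover the forcing. For $s\ge t$, put $F^t(s)=G_t(s-t)$. Then $(F^t,\dot W)$ has on $[t,\infty)$ the law of $(F,\dot W)$, and is independent of $\xi(t)$. For $t<t'\le s$,
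\[
F^t(s)-F^{t'}(s)=\int_t^{t'}K(s-r)v(r)\,dr .
\]
Let $\Gamma$ be the projection of $F^t(s)$ onto the span of $F^t+\sqrt{2\gamma}\,\dot W$ on $[t,t']$. Its covariance with this noise at time $r\in[t,t']$ is $K(s-r)I$. By Proposition~\ref{prop:work}, $\Gamma-\int_t^{t'}K(s-r)v(r)\,dr$ has the law of $\Gamma$. Hence
\[
\Big\|\int_t^{t'}K(s-r)v(r)\,dr\Big\|_{L^2(\P)}\le2\|\Gamma\|_{L^2(\P)}\le2\eta(s-t').
\]
It follows that $F(s):=\lim_{t\to-\infty}F^t(s)$ exists in $L^2(\P)$. The pair $(F,W)$ has the required law, so $F$ has a continuous version, and it is jointly stationary with $\xi$. Taking $t'=s$, we see that the memory integral converges in $L^2(\P)$ to the continuous process $M(s)=F(s)-G_s(0)$. Thus \eqref{eq:GLE} holds, and $G_t$ agrees with its definition in Section~\ref{sec:path}.

We check Definition~\ref{def:sol}(ii) at time $0$. Let $\gamma>0$ and $t<0$. The increments of $W$ after $0$ are independent of the pair formed by $X_t$ and the increments on $[t,0]$. This pair determines $\xi|_{[t,0]}$ and $F^t$, and we let $t\to-\infty$.

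Let $\gamma=0$. Then $\xi|_{[t,0]}$ is a function of $\xi(t)$ and $F^t|_{[t,0]}$. So the Gaussian residuals $F^t(s)-\E[F^t(s)\mid F^t|_{[t,0]}]$, $s>0$, are jointly independent of $(\xi,F^t)|_{[t,0]}$. As $t\to-\infty$, they converge in $L^2(\P)$ to $F(s)-\E[F(s)\mid F|_{(-\infty,0]}]$. To see this, approximate the last conditional expectation by a finite linear combination of values of $F$, and use that $F^t$ has the law of $F$. The limiting residuals are independent of $(\xi,F)|_{(-\infty,0]}$, which is the required conditional independence.
\end{proof}

\section{Stationary solutions that are not Gibbs}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(i) Let $K'_+=K'1_{[0,\infty)}$ and $\lambda>K(0)+\|K_+'\|_1$. In view of \eqref{eq:ibp}, we must solve
\[
\lambda x-\ddot x=K(0)x+K_+'*x-F .
\]
The Green function $e^{-\sqrt\lambda|t|}/(2\sqrt\lambda)$ of $\lambda-\partial_t^2$ has $L^1$ norm $1/\lambda$. A Neumann series therefore gives a solution $x=k*F$ with $k\in L^1(\R)$. Since $\E\sup_{[0,1]}|F|<\infty$, the processes $x$ and $K_+'*x$ are continuous, and so $x\in C^2$. The process $x$ is Gaussian and jointly stationary with $F$, and it has fading memory by Lemma~\ref{lem:fade}(a). Because \eqref{eq:szego} fails, $F|_{(-\infty,t]}$ determines $F$ for every $t$. Hence Definition~\ref{def:sol}(ii) holds.

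(ii) Here $S(\omega)=4\sin^2(\omega/2)/\omega^2$ satisfies \eqref{eq:szego}, so the Gibbs solution exists. The memory term is $x(t)-\int_0^1x(t-s)\,ds$. Thus $\cos(2\pi t+\vartheta)\,\mathbf n$ solves the equation with $F=0$. Let $\vartheta$ be uniform on $[0,2\pi]$ and independent of the Gibbs solution, and add $c\cos(2\pi t+\vartheta)\,\mathbf n$ to $x$. Each $c\ge0$ gives a stationary solution, and these have different variances.
\end{proof}

Part (ii) is an instance of the known failure of equilibration caused by undamped modes; see \cite{DW}.

\appendix

\section{Proof of the work identity}\label{app:work}

Suppose first that $U(x)=|x|^2/2$ outside a compact set. Then $\nabla U$ is Lipschitz, and solutions are global. We may assume that the family $\Gamma=(\Gamma_j)$ is finite. Divide $[0,t]$ into cells of length $\Delta$, and let $N^\Delta$ and $c_j^\Delta$ be the cell averages of $N$ and $c_j$. We can write $N^\Delta(r)=A(r)z_0$ and $\Gamma=A_*z_0$, where $z_0$ is a finite-dimensional standard Gaussian vector and $A(r),A_*$ are deterministic matrices. Consider the system
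\[
\dot x=v,\qquad\dot v=-\nabla U(x)+A(r)z+a,\qquad\dot z=-A(r)^\top v,\qquad z(0)=z_0 .
\]
Its flow preserves Lebesgue measure, and $\frac d{dr}(H+|z|^2/2)=a\cdot v$. It therefore carries $e^{-\W_t}e^{-H-|z|^2/2}\,d\xi\,dz$ to $e^{-H-|z|^2/2}\,d\xi\,dz$. The $j$th entry of $A_*z(t)$ is $\Gamma_j-\int_0^tc_j^\Delta\cdot v$. This proves the identity for the solution $\xi^\Delta$ of this system, with $c_j^\Delta$ in place of $c_j$.

Eliminating $z$ gives
\[
v^\Delta(s)=v_0+\int_0^s\big(-\nabla U(x^\Delta)+N^\Delta+a\big)\,dr-\int_0^sk^\Delta(s,r)v^\Delta(r)\,dr,
\]
where $k^\Delta(s,r)I=\int_r^s\E[N^\Delta(r')N^\Delta(r)^\top]\,dr'$. The contribution of $F$ to $k^\Delta$ converges uniformly to $\int_0^{s-r}K$. The contribution of $W$ is $2\gamma(\min(s,r_+)-r)/\Delta$, where $r_+$ is the right endpoint of the cell containing $r$. It is bounded by $2\gamma$, and its mean over each cell contained in $[0,s]$ is $\gamma$. Hence the $k^\Delta$ are uniformly bounded, and for every continuous $w$,
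\[
\int_0^sk^\Delta(s,r)w(r)\,dr\to\int_0^s\Big(\gamma+\int_0^{s-r}K\Big)w(r)\,dr\quad\text{uniformly in }s\le t .
\]
Also, $\int_0^sN^\Delta$ is the piecewise linear interpolation of $\int_0^sN$. So $\tilde\xi$ solves the discretized equation up to an error that tends to zero uniformly. Gr\"onwall's inequality gives $\xi^\Delta\to\tilde\xi$ uniformly on $[0,t]$, and
\[
\sup_{[0,t]}|\xi^\Delta|\le C\Big(1+|\xi_0|+\sup_{s\le t}\Big|\int_0^sN\Big|\Big).
\]
The right side has all exponential moments under $\m$, by Fernique's theorem. Since $c_j^\Delta\to c_j$ in $L^1$, dominated convergence yields the identity for bounded continuous test functions, which suffices.

Now let $e^{-U}\in L^1$ and $a=0$. Take $U_j$ as in \eqref{eq:Uj}, with Gibbs measure $\pi_j$. By convexity, $e^{-U_j}\le e^{-U}+e^{-|x|^2/2}$, so $\pi_j\to\pi$ in total variation. For the potential $U_j$ and initial law $\pi_j$, the first part shows that $\tilde v(r)$ is standard Gaussian for every $r$. Therefore
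\[
\P\Big(\sup_{[0,t]}|\tilde x|\ge j\Big)\le\pi_j(|x|\ge j/2)+2t\sqrt d/j\to0 .
\]
Off this event, the solutions for $U$ and $U_j$ agree on $[0,t]$. Letting $j\to\infty$ gives both global existence and the identity for $U$. \qed

\section{Construction of pulses}\label{app:pulse}

We prove Lemma~\ref{lem:pulse}. We may assume that $S_0\le1/2$. Put $n_j=\lceil-\log S_0(2^{j+1})\rceil$. Since $S_0$ is monotone, Szeg\H{o}'s condition gives $\sum_j2^{-j}n_j<\infty$. Let $p_0$ be the law of a sum of independent random variables, of which $n_j$ are uniform on $[0,6\cdot2^{-j}]$ for each $j\ge j_0$. If $j_0$ is large, then $p_0$ is supported in $[0,\tau/2]$.

Let $2^j\le|\omega|<2^{j+1}$ with $j\ge j_0$. Each of the $n_j$ variables at level $j$ has a characteristic function of modulus at most $1/3$ at $\omega$. Hence
\[
|\hat p_0(\omega)|\le e^{-n_j}\le S_0(2^{j+1})\le S(\omega).
\]
For $|\omega|<2^{j_0}$, the density $S$ is bounded below. Thus $|\hat p_0|^2\le CS$ on $\R$. Convolving $p_0$ with a smooth probability density supported in $(0,\tau/2)$, and multiplying by a small constant, produces the required pulse. \qed

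\end{document}
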